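\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rist}{\operatorname{rist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\btimes}{\mathbin{\bar{\otimes}}}
\newcommand{\innprod}[2]{\langle #1 , #2 \rangle}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\title[On the factoriality of locally decomposable groups]{On the factoriality of the von Neumann algebra of a locally decomposable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a compactly generated totally disconnected locally compact group with a faithful locally decomposable action on a compact totally disconnected space.
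We prove that the group von Neumann algebra $L(G)$ is a factor whenever no nonempty clopen set has a compact rigid stabilizer, and we determine its type.
For micro-supported extremely proximal actions this condition is also necessary, so the factoriality problem is completely solved for such groups.
B. Morando's theorem that the Neretin groups have factorial regular representations is a special case.
\end{abstract}

\maketitle

\section{Introduction}
F. J. Murray and J. von Neumann showed that the von Neumann algebra $L(G)$ of a discrete group $G$ is a factor if and only if all nontrivial conjugacy classes of $G$ are infinite.
Finding a counterpart for non-discrete groups is an open problem; see the introduction of \cite{mo}.
The first non-discrete simple groups with $L(G)$ a factor were found only recently.
These are the Neretin groups, treated by B. Morando (\cite{mo}).
They had been shown not to be of type I in \cite{cbb} and \cite{ar}, and T. Kamagami has since proved that they are $\mathrm{C}^*$-simple (\cite{ka}).
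Morando's criterion is a sufficient one. It requires the normalizers of small compact open subgroups to have large orbits compared with the Haar measure of those subgroups.

We solve the problem for a class of groups which contains both the Neretin groups and the automorphism groups of regular trees.
Let a locally compact group $G$ act continuously on a nonempty compact totally disconnected Hausdorff space $\Omega$.
The \textbf{rigid stabilizer} $\rist(U)$ of a clopen set $U$ is the pointwise stabilizer of $\Omega \setminus U$.
The action is \textbf{locally decomposable} if $\rist(U) \rist(\Omega \setminus U)$ is open in $G$ for every clopen set $U$, and \textbf{micro-supported} if $\rist(U)$ acts nontrivially for every nonempty clopen set $U$.
It is \textbf{extremely proximal} if every proper clopen set can be moved into every nonempty clopen set.
We write $\Delta$ for the modular function of $G$.

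\begin{main}\label{main1}
Let $G$ be a compactly generated totally disconnected locally compact group acting faithfully and locally decomposably on $\Omega$.
Suppose that $\rist(U)$ is noncompact for every nonempty clopen set $U$.
\begin{enumerate}[\upshape (1)]
\item $L(G)$ is a factor. More precisely, for any clopen partition $\{U_1, \dots, U_m\}$ of $\Omega$, only the scalars in $L(G)$ commute with the subgroup $\rist(U_1) \cdots \rist(U_m)$.
\item If $G$ is unimodular and non-discrete, then $L(G)$ is of type $\mathrm{II}_\infty$.
It is of type $\mathrm{III}_t$ if $\Delta(G) = t^{\mathbb{Z}}$ with $0<t<1$, and of type $\mathrm{III}_1$ if $\Delta(G)$ is dense in $\mathbb{R}_{>0}$.
\item If $\Omega$ carries no $G$-invariant probability measure, then $L(G)$ is not amenable.
\end{enumerate}
\end{main}

\begin{main}\label{main2}
Let $G$ be a compactly generated totally disconnected locally compact group with a faithful, locally decomposable, micro-supported and extremely proximal action on $\Omega$.
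Then $L(G)$ is a factor if and only if no nonempty clopen set has a compact rigid stabilizer.
In this case $L(G)$ is not amenable.
\end{main}

P.-E. Caprace, C. D. Reid and G. A. Willis divided the non-discrete compactly generated topologically simple totally disconnected groups into five types (\cite{crw2}).
The groups of locally decomposable type have a faithful, micro-supported and locally decomposable action (\cite{crw1}, \cite[Section 2.1]{cmr}).
By Theorem \ref{main1}, each of them either has a compact rigid stabilizer or generates a non-amenable $\mathrm{II}_\infty$ factor (Corollary \ref{simple}).
Theorem \ref{main1} also applies to A. Le Boudec's groups acting on trees with almost prescribed local action (Corollary \ref{leboudec}).
We do not know whether extreme proximality can be dropped from Theorem \ref{main2} when $G$ is simple.

The main step is to show that the von Neumann algebras of rigid stabilizers have no minimal projection.
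To obtain operators which commute with a given compact open subgroup, we repeat one Hecke operator over an orbit of disjoint clopen sets.
R. Arimoto used this device, with tensor powers where we use sums, for an open subgroup of the Neretin group (\cite{ar}).
There the disjoint sets are the balls of one level of a tree, and they all look alike.
For a general group there is no tree, and we use a Cayley--Abels graph to find suitable sets with uniform bounds (Proposition \ref{block}).
Factoriality then follows by comparing two commuting copies of a rigid stabilizer.
Commuting local groups play a similar role in the proof of the unique trace property in \cite{ka}.

\section{Preliminaries}
\subsection{Von Neumann algebras}
Our general reference for von Neumann algebras and Plancherel weights is \cite{ta}.
A von Neumann algebra is \textbf{diffuse} if it has no minimal projection.
The next lemma is a form of the familiar fact that the flip of a tensor square is inner only in the type I case (cf.\ \cite{sa}).

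\begin{lemma}\label{flip}
Let $M$ and $N$ be semifinite von Neumann algebras, with $M$ diffuse.
If $y \in M \btimes M \btimes N$ satisfies $(a \otimes 1 \otimes 1) y = y (1 \otimes a \otimes 1)$ for all $a \in M$, then $y = 0$.
\end{lemma}

\begin{proof}
Let $p \in M$ and $p' \in N$ be projections of finite trace.
The compression of $y$ by $p \otimes p \otimes p'$ satisfies the same relation for $a \in pMp$, and it is enough to show that all these compressions vanish.
So we may assume that $M$ and $N$ have faithful normal tracial states. Let $\tau$ be the product trace.

Write $1 \in M$ as a sum of projections $e_1, \dots, e_n$ of trace $1/n$, and put $q = \sum_i e_i \otimes e_i \otimes 1$.
The relation gives $y = \sum_i (e_i \otimes 1 \otimes 1) y (1 \otimes e_i \otimes 1)$.
Hence, for $b, c \in M$ and $d \in N$,
\[
|\tau (y (b \otimes c \otimes d))| = |\tau (y (b \otimes 1 \otimes d) q (1 \otimes c \otimes 1))| \leq \|y\| \|b\| \|c\| \|d\| \, \|q\|_2 .
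\]
Since $\|q\|_2 = n^{-1/2}$ and $n$ is arbitrary, $y = 0$.
\end{proof}

\subsection{Group von Neumann algebras}
Let $G$ be a totally disconnected locally compact group and $\lambda$ its left regular representation.
For a closed subgroup $H$ we identify $L(H)$ with $\lambda(H)'' \subset L(G)$, and we regard compactly supported measures on $H$ as elements of $L(H)$.
The Haar probability measure of a compact subgroup $J$ gives a projection $p_J$.
As $J$ runs through the compact open subgroups and shrinks to $\{1\}$, $p_J$ tends strongly to $1$.
For an open subgroup $O$, compression to $L^2(O)$ defines a normal conditional expectation $E_O \colon L(G) \to L(O)$.

The following is a special case of Eymard's theorem on operators supported at one point (\cite{ey}). We include the short proof.

\begin{lemma}\label{scalar}
Let $x \in L(G)$.
Suppose that for every $g \neq 1$ there is an open subgroup $O_g$ with $E_{O_g}(x \lambda_g^*) = 0$.
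Then $x$ is a scalar.
\end{lemma}

\begin{proof}
The locally constant compactly supported functions are dense in the Fourier algebra $A(G) = L(G)_*$.
For a compact open subgroup $J$, let $\omega_J$ be the normal state with $\omega_J(\lambda_h) = \chi_J(h)$.
Then $\innprod{x}{\chi_{Jh}} = \omega_J(x \lambda_h^*)$.
This vanishes if $J \subset O_g$ and $h \in O_g g$, because $\omega_J = \omega_J \circ E_{O_g}$ and $E_{O_g}$ is an $L(O_g)$-bimodule map.

Let $u$ be locally constant and compactly supported, with $u(1) = 0$.
Its support is covered by finitely many sets $O_g g$.
So $u$ is a linear combination of functions $\chi_{Jh}$ as above, and $\innprod{x}{u} = 0$.
Thus $x$ is a multiple of the functional $u \mapsto u(1)$, which corresponds to $1 \in L(G)$.
\end{proof}

If $Q$ is a compact open subgroup of $H$, then $L(H)$ acts on the subspace $\ell^2(H/Q) \subset L^2(H)$ of right $Q$-invariant functions.

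\begin{lemma}\label{finiterank}
Let $H$ be a unimodular totally disconnected locally compact group, and let $z$ be the central support of a minimal projection of $L(H)$.
For any compact open subgroups $J$ and $Q$, the projection $z p_J$ has finite rank on $\ell^2(H/Q)$.
\end{lemma}

\begin{proof}
We may assume $J \subset Q$.
The Plancherel weight is a trace which is finite on $p_J$, and $zL(H)$ is a type I factor.
Hence $z p_J L(H) p_J$ is finite dimensional.
So is its $L^2$-space $z p_J L^2(H) p_J$, which contains $z p_J \ell^2(H/Q)$.
\end{proof}

\subsection{Cayley--Abels graphs}
Suppose that $G$ is compactly generated, and let $K$ be any compact open subgroup.
Then $X = G/K$ is the vertex set of a connected locally finite $G$-invariant graph, called a \textbf{Cayley--Abels graph} (see \cite{km}).
We denote by $d$ its metric, by $o$ the vertex $K$, and by $G_v$ the stabilizer of a vertex $v$.
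Let $X_n$ be the ball of radius $n$ around $o$, and $K_n$ its pointwise stabilizer.
The kernel of the action on $X$ is a compact normal subgroup.
If it is trivial, the groups $K_n$ form a neighbourhood basis of $1$.

\section{Locally decomposable groups}
Throughout this section, $G$ is a compactly generated totally disconnected locally compact group acting continuously and faithfully on $\Omega$.
We fix a compact open subgroup $K$ and a Cayley--Abels graph on $X = G/K$.
A \textbf{partition} is a finite partition of $\Omega$ into nonempty clopen sets.

\subsection{Rigid stabilizers of vertices}
We say that $g$ \textbf{displaces} a nonempty set $V$ if $gV \cap V = \emptyset$.
Note that if an element of $\rist(U)$ displaces $V$, then $V \subset U$.

\begin{lemma}\label{displace}
For every compact set $E \subset G \setminus \{1\}$, there is a $K$-invariant partition such that each element of $E$ displaces one of its members.
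\end{lemma}

\begin{proof}
Each $g \neq 1$ displaces some clopen set $V$.
The setwise stabilizer of $V$ is open, so all elements near $g$ displace $V$, and the $K$-orbit of $V$ is finite.
By compactness, finitely many sets $V$ suffice for $E$.
Take the partition generated by their $K$-orbits.
\end{proof}

Apply the lemma to the union of the symmetric differences $K \mathbin{\triangle} G_v$, where $v$ is a neighbour of $o$.
We obtain a $K$-invariant partition $\cP$, whose members we call \textbf{cells}.
For $v = go$, the partition $\cP_v := g\cP$ depends only on $v$.
For a clopen set $U$, put
\[
Q_v(U) := \rist(U) \cap G_v, \qquad Q(U) := Q_o(U).
\]
The following observation links the graph to the space $\Omega$.
Cayley--Abels graphs are used in a related way in \cite{crw2} and \cite{cmr}.

\begin{lemma}\label{adjacent}
Let $v$ and $v'$ be adjacent vertices.
If a clopen set $U$ contains no member of $\cP_v$, then $Q_v(U) = Q_{v'}(U)$.
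\end{lemma}

\begin{proof}
After translating, we may assume $v = o$.
If the two groups differ, then $\rist(U)$ meets $K \mathbin{\triangle} G_{v'}$.
An element of the intersection displaces a cell, and this cell lies in $U$.
\end{proof}

\subsection{Small sets}
For the rest of Section 3 we assume the hypotheses of Theorem \ref{main1}.
In particular, $\Omega$ has no isolated point.

Let $\{U_i\}$ be a partition.
An element of $\bigcap_i \rist(U_i) \rist(\Omega \setminus U_i)$ is a product of elements of the groups $\rist(U_i)$.
So the multiplication map $\prod_i \rist(U_i) \to G$ has open image.
As these groups are $\sigma$-compact, the map is an isomorphism of topological groups onto its image.
In particular, $\prod_i Q(U_i)$ is open in $G$.

The subgroup $G_0 := \ker \Delta$ is normal and unimodular.
It contains every compact subgroup, and hence is open.
Put
\[
R(U) := \rist(U) \cap G_0 .
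\]
Then $Q_v(U)$ is the stabilizer of $v$ in $R(U)$, and $\prod_i R(U_i)$ is an open subgroup of $G_0$.
It follows that every $R(U)$ is unimodular.

\begin{lemma}\label{noncompact}
The group $R(U)$ is noncompact for every nonempty clopen set $U$, and $G$ acts faithfully on $X$.
\end{lemma}

\begin{proof}
Let $s \neq 1$, and let $V$ be a clopen set displaced by $s$.
For $x \in \rist(V)$, the commutator $(sxs^{-1})x^{-1}$ lies in the closed subgroup $\rist(sV) \times \rist(V)$, with second coordinate $x^{-1}$.
So these commutators do not lie in a compact set.
If $s \in \rist(U)$, they belong to $R(U)$.
If $s$ lies in a normal subgroup, they belong to that subgroup, so $G$ has no nontrivial compact normal subgroup.
\end{proof}

For $r \in R(U)$, put
\[
|r|_U := [Q(U) : Q(U) \cap r Q(U) r^{-1}].
\]
This is the cardinality of the orbit $Q(U) r u$ for any vertex $u$ with $Q_u(U) = Q(U)$.

\begin{definition}
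Let $U$ be a nonempty clopen set.
\begin{enumerate}[(1)]
\item $U$ is \textbf{$N$-thick} if $\{ r \in R(U) \mid |r|_U \leq N \}$ consists of infinitely many left cosets of $Q(U)$.
It is \textbf{thin} if it is not $N$-thick for any $N$.
\item $U$ is \textbf{$n$-small} if $Q_v(U) = Q(U)$ for all $v \in X_n$.
\item $U$ is a \textbf{copy} of a cell $P$ at a vertex $v$ if $U = gP$ for some $g$ with $go = v$, and $Q_v(U) = Q(U)$.
\item $U$ is a \textbf{block} if its $K$-translates are pairwise equal or disjoint.
We write $K_U$ for its setwise stabilizer in $K$.
\end{enumerate}
\end{definition}

The equality $Q_v(U) = Q(U)$ passes to clopen subsets of $U$, and so does $n$-smallness.
In (3), conjugation by $g$ maps the pair $(R(P), Q(P))$ onto $(R(U), Q(U))$.
Thus the copies give only finitely many pairs up to isomorphism.

We now fix some constants.
Let $N \geq 1$ be such that every cell which is not thin is $N$-thick.
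For each cell $P$, choose a nonempty clopen set $P^* \subsetneq P$.
For each thin cell $P$, choose $r_P \in R(P)$ which does not normalize $Q(P)$.
Such an element exists, since otherwise $P$ would be $1$-thick by Lemma \ref{noncompact}.
As the groups $K_n$ form a neighbourhood basis of $1$, there is $c \geq 1$ with the following properties:
\begin{enumerate}[(a)]
\item $K_c \subset \prod_{P \in \cP} Q(P)$;
\item for each cell $P$, the group $Q(P^*)$ is trivial or moves a vertex of $X_c$;
\item $d(o, r_P o) \leq c$ for each thin cell $P$.
\end{enumerate}
Let $\cP^{(n)}$ be the common refinement of the partitions $\cP_v$, $v \in X_n$.
It is $K$-invariant, so its members are blocks.

\begin{lemma}\label{small}
Let $U$ be a nonempty clopen set.
\begin{enumerate}[\upshape (1)]
\item If $U$ is not $(n+1)$-small, then it contains a copy of a cell at some vertex of $X_n$.
\item If $U$ is $(n+c)$-small, then $Q(U) = \prod_{B \in \cP^{(n)}} Q(U \cap B)$.
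\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every set is $0$-small. Let $m \leq n$ be the largest integer such that $U$ is $m$-small.
Some $v \in X_m$ has a neighbour $v'$ with $Q_{v'}(U) \neq Q(U) = Q_v(U)$.
By Lemma \ref{adjacent}, $U$ contains a member of $\cP_v$.
This member is $m$-small, so it is a copy at $v$.

(2) Let $v \in X_n$ and $q \in Q(U)$.
Then $q$ fixes the ball of radius $c$ around $v$.
By (a), $q$ is a product of elements $q_D \in Q_v(D)$, $D \in \cP_v$.
Each $q_D$ agrees with $q$ on $D$, so it lies in $Q_v(U \cap D) = Q(U \cap D)$.
Thus $Q(U) = \prod_{D \in \cP_v} Q(U \cap D)$.
The nonempty sets $U \cap D$ are again $(n+c)$-small, and we repeat the argument for the other vertices of $X_n$.
\end{proof}

\subsection{Blocks with uniform bounds}
The point of the next proposition is that $F$ does not depend on $U$.

\begin{proposition}\label{block}
There is a constant $F$ with the following property.
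Let $U$ be a nonempty clopen set which contains no $N$-thick clopen set.
Then there are a block $B \subset U$ and an element $r \in R(B)$ such that $r$ does not normalize $Q(B)$ and $|K_B \, r o| \leq F$.
\end{proposition}

\begin{proof}
Choose $F$ so that, for each thin cell $P$, the set of $r \in R(P)$ with $|r|_P \leq |X_{5c}|$ consists of at most $F$ left cosets of $Q(P)$.
The assumption on $U$ has two consequences.
First, every copy inside $U$ is a copy of a thin cell.
Second, $Q(V) \neq \{1\}$ for every nonempty clopen $V \subset U$, because otherwise $V$ would be $1$-thick.

\emph{Step 1.}
The group $Q(U)$ moves some vertex, so there is a largest $n$ such that $U$ is $n$-small.
By Lemma \ref{small} (1), $U$ contains a copy $C$ at a vertex $v \in X_n$.
The set $C$ is $n$-small.

\emph{Step 2.}
Consider the subsets of $C$ which are copies at vertices of $X_{n+c}$.
There are finitely many, and $C$ is one of them.
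Let $D = hP$ be minimal among them, with $w = ho \in X_{n+c}$ and $Q_w(D) = Q(D)$.
Put $D^* := hP^* \subsetneq D$.
By minimality and Lemma \ref{small} (1), $D^*$ is $(n+c)$-small.
The group $Q(D^*) = Q_w(D^*) = hQ(P^*)h^{-1}$ is nontrivial.
By (b), it moves a vertex within distance $c$ of $w$, and this vertex lies in $X_{n+2c}$.

\emph{Step 3.}
By Lemma \ref{small} (2), there is $B \in \cP^{(n)}$ such that $Q(D^* \cap B)$ moves a vertex of $X_{n+2c}$.
The block $B$ meets $C \in \cP_v$, and $\cP^{(n)}$ refines $\cP_v$. Hence $B \subset C$.
Since $B$ is not $(n+2c)$-small, it contains a copy $D' = h'P'$ at a vertex $w' = h'o \in X_{n+2c}$.
The cell $P'$ is thin, and we put
\[
r := h' r_{P'} h'^{-1} \in R(D') \subset R(B).
\]
By (c), $d(w', rw') \leq c$.
The element $r$ normalizes $R(D')$ but not $Q(D') = R(D') \cap Q(B)$.
So it does not normalize $Q(B)$.

\emph{Step 4.}
Let $k \in K_B$ and $r' := krk^{-1}$.
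Then $r' \in R(B) \subset R(C)$, and $r'$ moves the vertex $kw' \in X_{n+2c}$ by at most $c$.
Choose $u \in X_n$ with $d(u, kw') \leq 2c$, so that $d(u, r'u) \leq 5c$.
As $C$ is $n$-small, we have $Q(C) = Q_u(C)$, and therefore
\[
|r'|_C = |Q(C) r' u| \leq |X_{5c}|.
\]
Since $C$ is a copy of a thin cell, the elements $krk^{-1}$, $k \in K_B$, lie in at most $F$ left cosets of $Q(C)$.
Finally, $kro = krk^{-1}o$ and $Q(C)$ fixes $o$. Thus $|K_B \, ro| \leq F$.
\end{proof}

\section{Proofs of Theorems}
\subsection{Diffuseness}

\begin{proposition}\label{diffuse}
Under the hypotheses of Theorem \ref{main1}, $L(R(W))$ is diffuse for every nonempty clopen set $W$.
\end{proposition}

\begin{proof}
Put $H := R(W)$.
Suppose that $L(H)$ has a minimal projection, and let $z$ be its central support.
Choose a compact open subgroup $K$ of $G$ so small that $zp \neq 0$, where $Q := K \cap H = Q(W)$ and $p := p_Q$.
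We use the notation and the constants of Section 3 for this $K$.

Let $L(H)$ act on $\ell^2(H/Q) = \ell^2(Ho)$, and put $\omega(y) := \innprod{y \delta_o}{\delta_o}$.
This state is the normalized Plancherel trace of $pyp$, so $t := \omega(z) > 0$.
If $a$ is a measure on $H$, then $\omega(a)$ is the mass which $a$ gives to $Q$.

Fix $\varepsilon > 0$.
By Lemma \ref{finiterank}, there is a finite set $Y \subset Ho \setminus \{o\}$ such that $\|zp\zeta\| \leq \varepsilon \|\zeta\|$ whenever $\zeta$ vanishes on $Y \cup \{o\}$.
Apply Lemma \ref{displace} to the compact set $\{ g \in G \mid go \in Y \}$, and call the resulting $K$-invariant partition $\cQ$.
Let $H_{\cQ}$ be the group of elements of $H$ which preserve each member of $\cQ$.
No element of $H_{\cQ}$ maps $o$ into $Y$.
So, for a compactly supported measure $a$ on $H_{\cQ}$, we can write $a\delta_o = \omega(a)\delta_o + \zeta$, where $\zeta$ vanishes on $Y \cup \{o\}$ and $\|\zeta\| \leq \|a\delta_o\|$.
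Since $\omega(za) = t\omega(a) + \innprod{zp\zeta}{\delta_o}$, we get
\begin{equation}\label{est1}
|\omega(za) - t\omega(a)| \leq \varepsilon \|a\delta_o\|.
\end{equation}
If moreover $a$ commutes with $p$ and $\omega(a) = 0$, then $a\delta_o = \zeta = p\zeta$, and
\begin{equation}\label{est2}
\|za\delta_o\| \leq \varepsilon \|a\delta_o\|.
\end{equation}
We distinguish two cases, which do not depend on $\varepsilon$.

\emph{Case 1: every nonempty clopen subset of $W$ contains an $N$-thick clopen set.}
Take an $N$-thick set $C \subset W$ inside one member of $\cQ$, so that $R(C) \subset H_{\cQ}$.
Choose $r_j \in R(C)$ with $|r_j|_C \leq N$ such that the vertices $r_j o$ are distinct.
Put $a_j := p_{Q(C)} \lambda_{r_j} p_{Q(C)}$.
The vector $a_j \delta_o$ is the uniform probability vector on $Q(C) r_j o$, so $\omega(a_j^* a_j) \geq 1/N$.
Applying \eqref{est1} to the contraction $a_j^* a_j$, we obtain
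\[
\|z a_j \delta_o\|^2 = \omega(z a_j^* a_j) \geq t/N - \varepsilon .
\]
On the other hand, $J := Q(C) Q(W \setminus C)$ is a compact open subgroup of $H$.
Since $Q(W \setminus C)$ fixes $r_j o$, we have $a_j \delta_o = p_J \delta_{r_j o}$.
The projection $zp_J$ has finite rank by Lemma \ref{finiterank}, so $z a_j \delta_o \to 0$.
Therefore $t \leq N\varepsilon$.

\emph{Case 2: some nonempty clopen set $W' \subset W$ contains no $N$-thick clopen set.}
Apply Proposition \ref{block} to a nonempty intersection of $W'$ with a member of $\cQ$.
We obtain a block $B$ and an element $r \in R(B)$.
Put $Q_B := Q \cap K_B$, which contains $Q(B)$, and define
\[
b := \int_{Q_B} \lambda_k \, p_{Q(B)} \frac{\lambda_r + \lambda_r^*}{2} p_{Q(B)} \, \lambda_k^* \, dk ,
\]
where $dk$ is the Haar probability measure.
This is a self-adjoint operator commuting with $Q_B$.
It is given by a probability measure on $R(B)$.
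Since $Q_B$ normalizes $Q(B)$, no element of the support of this measure normalizes $Q(B)$.
The nonnegative vector $b\delta_o$ dominates one half of the uniform probability vector on $Q_B \, ro$.
Hence $\|b\delta_o\|^2 \geq 1/(4F)$.

Let $B_1, \dots, B_m$ be the distinct $Q$-translates of $B$.
They are pairwise disjoint subsets of $W$, and each lies in a member of $\cQ$.
Write $B_i = k_i B$ with $k_i \in Q$, and put
\[
b_i := \lambda_{k_i} b \lambda_{k_i}^*, \qquad s := b_1 + \dots + b_m .
\]
The operators $b_i$ commute with each other, and conjugation by $Q$ permutes them.
So $s$ commutes with $p$, and it is a measure on $H_{\cQ}$.
The vectors $b_i \delta_o$ are nonnegative, which gives
\[
\omega(s^2) = \|s\delta_o\|^2 \geq \sum_i \|b_i \delta_o\|^2 \geq \frac{m}{4F}.
\]

We claim that $\omega(b_{i_1} \cdots b_{i_l}) = 0$ if some index $i$ occurs exactly once.
Indeed, this product is a measure supported on elements $xy$, where $x$ is in the support of $b_i$ and $y \in \prod_{j \neq i} R(B_j)$.
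Conjugation by $xy$ preserves $R(B_i)$, and agrees there with conjugation by $x$.
If $xy$ were in $Q$, then $x$ would normalize $K \cap R(B_i) = Q(B_i)$, which is not the case.
This proves the claim.

In particular $\omega(s) = 0$.
There are at most $3m^2$ quadruples in which no index occurs exactly once, so $\omega(s^4) \leq 3m^2$.
The self-adjoint operator $a := s/\|s\delta_o\|$ therefore satisfies
\[
\omega(a) = 0, \qquad \omega(a^2) = 1, \qquad \|a^2 \delta_o\|^2 = \omega(a^4) \leq 48F^2 .
\]
By \eqref{est1} for $a^2$ and \eqref{est2} for $a$,
\[
t - 7F\varepsilon \leq \omega(za^2) = \|za\delta_o\|^2 \leq \varepsilon^2 .
\]

The constants $N$ and $F$ do not depend on $\varepsilon$.
In both cases we conclude that $t = 0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
(1) Let $x \in L(G)$ commute with $R(U_1), \dots, R(U_m)$. We show that $x$ is a scalar.
Let $g \neq 1$.
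Choose a clopen set $U$ which is displaced by $g$ and is contained in one of the $U_i$.
Put $U' := \Omega \setminus (U \cup gU)$, and consider the open subgroup $O := R(U) \times R(gU) \times R(U')$.
For $h \in R(U)$ we have $\lambda_h x \lambda_g^* = x \lambda_g^* \lambda_{ghg^{-1}}$.
So $y := E_O(x\lambda_g^*)$ satisfies $\lambda_h y = y \lambda_{ghg^{-1}}$.

Identify $R(gU)$ with $R(U)$ through conjugation by $g$, and put $M := L(R(U))$.
Then $y \in M \btimes M \btimes L(R(U'))$, and $(a \otimes 1 \otimes 1) y = y (1 \otimes a \otimes 1)$ for all $a \in M$.
These algebras are semifinite because the groups are unimodular, and $M$ is diffuse by Proposition \ref{diffuse}.
Lemma \ref{flip} gives $y = 0$.
As $g \neq 1$ was arbitrary, $x$ is a scalar by Lemma \ref{scalar}.

(2) Suppose that $G$ is unimodular.
Then $G = R(\Omega)$, so the factor $L(G)$ is diffuse.
The Plancherel weight is a semifinite trace, and it is infinite when $G$ is non-discrete. In that case $L(G)$ is of type $\mathrm{II}_\infty$.

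In general, the proof of (1) for the trivial partition shows that $L(G_0)$ is a factor.
The modular group of the Plancherel weight is given by $\lambda_g \mapsto \Delta(g)^{is}\lambda_g$, $s \in \mathbb{R}$.
Its fixed point algebra is $L(G_0)$, on which the weight is semifinite.
When the centralizer of such a weight is a factor, Connes' invariant $S$ equals the spectrum of the modular operator (\cite[Corollaire 3.2.7]{co}).
Here this spectrum is the closure of $\Delta(G)$ in $[0, \infty)$, and the assertion follows.

(3) Suppose that there is a conditional expectation $\Phi \colon B(L^2(G)) \to L(G)$.
Fix $\xi \in \Omega$.
For $f \in C(\Omega)$, let $m_f$ be the operator of multiplication by $h \mapsto f(h\xi)$.
Then $\lambda_g \Phi(m_f) \lambda_g^* = \Phi(m_{f \circ g^{-1}})$.
If $f$ is the indicator function of a clopen set $U$, then $\Phi(m_f)$ commutes with $\rist(U)\rist(\Omega \setminus U)$, so it is a scalar by (1).
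These functions span a dense subspace of $C(\Omega)$.
Hence $f \mapsto \Phi(m_f)$ is a $G$-invariant state on $C(\Omega)$, contrary to the assumption.
\qed

\subsection{Proof of Theorem \ref{main2}}
Since the action is micro-supported, $\Omega$ has no isolated point.
There is no invariant probability measure: some nonempty clopen set would have measure at most $1/3$, and its complement could be moved into it.
So, if no nonempty clopen set has a compact rigid stabilizer, then $L(G)$ is a non-amenable factor by Theorem \ref{main1}.

Conversely, suppose that some nonempty clopen set has a compact rigid stabilizer.
By extreme proximality, $\rist(V)$ is compact for every proper clopen set $V$.
We use the notation of Section 3.1, refining $\cP$ if necessary so that it has at least two cells.
Apply Lemma \ref{displace} to the compact set $\bigcup_{P \in \cP} \rist(\Omega \setminus P) \setminus K$, and call the resulting partition $\cV$.
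Put $l := |\cV| + 2$, and choose pairwise disjoint nonempty clopen sets $U_1, \dots, U_l$.

We claim that for every vertex $v$, the group $G_v$ contains one of the groups $\rist(U_j)$.
By extreme proximality, there are vertices $w$ such that some $U_i$ contains a member of $\cP_w$.
Take such a vertex $w = go$ nearest to $v$, and let $gP \subset U_i$ with $P \in \cP$.
Applying Lemma \ref{adjacent} along a geodesic from $v$ to $w$, we see that $Q_v(U_j) = Q_w(U_j)$ for all $j$.
For $j \neq i$ we have $g^{-1}U_j \subset \Omega \setminus P$.
So either $\rist(g^{-1}U_j) \subset K$, or $g^{-1}U_j$ contains a member of $\cV$.
The sets $g^{-1}U_j$ are disjoint, so the second alternative holds for at most $|\cV|$ of the $|\cV| + 1$ indices $j \neq i$.
For a remaining index we get $\rist(U_j) = Q_w(U_j) = Q_v(U_j)$, as claimed.

We finish as in G. I. Ol'shanskii's construction of cuspidal representations of tree groups (\cite{ol}).
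The groups $\rist(U_j)$ are nontrivial and compact, and they generate their direct product.
Hence
\[
f := \prod_{j=1}^{l} \bigl(1 - p_{\rist(U_j)}\bigr)
\]
is a nonzero projection in $L(G)$.
By the claim, $f p_{G_v} = 0$ for every vertex $v$.
The projection $\bigvee_{v \in X} p_{G_v} = \bigvee_{g \in G} \lambda_g p_K \lambda_g^*$ is thus central, nonzero and orthogonal to $f$.
Therefore $L(G)$ is not a factor.
\qed

\subsection{Applications}

\begin{corollary}\label{simple}
Let $G$ be a non-discrete, compactly generated, topologically simple, totally disconnected locally compact group with a faithful locally decomposable action on $\Omega$.
If no nonempty clopen set has a compact rigid stabilizer, then $L(G)$ is a non-amenable factor of type $\mathrm{II}_\infty$.
In particular, $G$ is not of type I and has no square-integrable irreducible representation.
\end{corollary}

\begin{proof}
The open normal subgroup $\ker \Delta$ is nontrivial, so $G$ is unimodular.
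Every continuous micro-supported action of such a group on a compact totally disconnected space is minimal and strongly proximal (\cite[Section 1.7]{crw2}).
As $\Omega$ is infinite, it has no invariant probability measure, and Theorem \ref{main1} applies.
\end{proof}

In a Neretin group, the rigid stabilizer of a ball of the boundary is again a Neretin group.
So the corollary recovers the factoriality of their regular representations (\cite[Theorem A]{mo}).

For a second example, let $T$ be a regular tree of degree $n \geq 3$ with a proper edge colouring by $n$ colours.
Let $A \leq A' \leq \mathfrak{S}_n$ be permutation groups with the same orbits.
The group $G(A, A')$ of \cite{lb} consists of the automorphisms of $T$ whose local action lies in $A'$ at every vertex, and in $A$ at all but finitely many vertices.
It is a compactly generated totally disconnected locally compact group, in which the Burger--Mozes group $U(A) = G(A, A)$ is open (\cite{lb}).

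\begin{corollary}\label{leboudec}
If $A \neq A'$, then $L(G(A, A'))$ is a non-amenable factor.
\end{corollary}

\begin{proof}
The action on $\partial T$ is continuous and faithful.
It has no invariant probability measure, since already the vertex-transitive group $U(A)$ has none.
It is locally decomposable, because the pointwise stabilizer in $U(A)$ of a ball is the product of its subgroups supported on the branches leaving the ball.

It remains to check that the rigid stabilizer of the boundary of each half-tree is noncompact.
Let $u$ be a vertex of the half-tree, and let $\alpha$ be the colour of the edge at $u$ which points towards the complement of the half-tree.
As $A \neq A'$ have the same orbits, some $\sigma \in A' \setminus A$ fixes $\alpha$.
Define an automorphism which fixes the $\alpha$-branch at $u$ pointwise and has local action $\sigma$ at $u$.
On the branch of colour $\beta \neq \alpha$, give it a constant local action in $A$ which sends $\beta$ to $\sigma(\beta)$.
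This element lies in the rigid stabilizer, and its local action at $u$ is not in $A$.
A compact subset of $G(A, A')$ is covered by finitely many left cosets of a vertex stabilizer of $U(A)$, so its elements have local action in $A$ outside a fixed finite set of vertices.
Since $u$ is arbitrary, the rigid stabilizer is noncompact.
\end{proof}

\end{document}
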